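\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Generic linear systems of every rank]{The Sidorenko and common properties for generic linear systems of every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Altman proved that a generic system of two linear equations over $\F_p$ is not locally Sidorenko. We prove this for generic systems of every rank $m\ge2$ in at least $m+2$ variables, over every finite field. For $m\ge3$ we show that these systems are not even locally common. Both results extend to every system containing such a subsystem of the same girth, and both rank thresholds are sharp. We also give a necessary and sufficient condition for the weak local Sidorenko property in the translation-invariant case, and make it explicit for five variables. In doing so we settle the two cases left open in Dong, Li and Zhao's classification of common $2\times5$ systems. Finally, we disprove the conjecture of Frederickson and Yepremyan that all simple translation-invariant systems over $\F_2$ are Sidorenko.
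\end{abstract}

\maketitle

\section{Introduction}

Let $\F=\F_q$. An \emph{$m\times t$ system} $L$ consists of $m\geq1$ independent homogeneous linear equations in $x_1,\dots,x_t$. We identify it with its row space $C\le\F^t$, and call every nonzero element of $C$ an \emph{equation} of $L$. The \emph{length} of an equation is its number of nonzero coefficients, and the \emph{girth} $s$ of $L$ is the least length of an equation. We say that $L$ \emph{contains an $r\times u$ subsystem} if some $u$ variables support $r$ independent equations of $L$.

The system is \emph{generic} if all $m\times m$ minors of its matrix are nonzero, or equivalently if $s=t-m+1$. It then contains an $r\times(s+r-1)$ subsystem for each $r\le m$. The system is \emph{translation-invariant} if the coefficients of each equation sum to zero. An \emph{additive $s$-tuple} is an equation that becomes $x_1-x_2+x_3-\dots\pm x_s=0$ after scaling and relabelling.

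For $f:\F^n\to\R$, let $T(f)$ be the average of $f(x_1)\cdots f(x_t)$ over all solutions of $L$ in $\F^n$. Call $f$ \emph{balanced} if $\E f=0$. In the following definitions $n$ ranges over all positive integers. The system is
\begin{itemize}
\item \emph{Sidorenko} if $T(F)\ge(\E F)^t$ for all $F:\F^n\to[0,1]$;
\item \emph{common} if $T(F)+T(1-F)\ge2^{1-t}$ for all such $F$;
\item \emph{locally Sidorenko} if there is $\delta>0$ such that $T(1+f)\ge1$ for all balanced $f$ with $\|f\|_\infty\le\delta$;
\item \emph{locally common} if there is $\delta>0$ such that $T(1+f)+T(1-f)\ge2$ for all balanced $f$ with $\|f\|_\infty\le\delta$;
\item \emph{weakly locally Sidorenko} if each balanced $f$ satisfies $T(1+\eps f)\ge1$ for all sufficiently small $\eps>0$.
\end{itemize}
By homogeneity, the local Sidorenko notions agree with those of \cite{Alt}. Each global property implies its local versions, and (locally) Sidorenko implies (locally) common. For $s\ge3$ the global definitions are equivalent to the usual ones for sets and colourings \cite{FPZ,KLM1}.

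\subsection*{Previous results}
A single equation is Sidorenko exactly when its coefficients cancel in pairs, by Saad and Wolf \cite{SW} and Fox, Pham and Zhao \cite{FPZ}. Kam\v cev, Liebenau and Morrison proved that systems of odd girth are not Sidorenko \cite{KLM1}. They also proved that a system with no equation $x_i=x_j$ is uncommon if it contains a $2\times4$ subsystem, or if its girth is even and all its shortest equations are uncommon \cite{KLM2}; see also Versteegen \cite{Ver}.

Altman's main theorem \cite[Theorem 1.1]{Alt} concerns generic $2\times t$ systems over $\F_p$ with $t\ge4$. Such a system is not locally Sidorenko. If it is weakly locally Sidorenko, then $t$ is odd and, \emph{provided $p$ is large in terms of $t$}, it contains an additive $(t-1)$-tuple. Altman left open which of the remaining systems are weakly locally Sidorenko.

Later, Altman and Liebenau \cite{AL} and Dong, Li and Zhao \cite{DLZ} showed that a system of \emph{odd} girth $s\ge3$ containing a $2\times(s+1)$ subsystem is uncommon over $\F_p$ for large $p$. Dong, Li and Zhao also classified the common integer $2\times5$ systems for large $p$, apart from two cases. To our knowledge, neither the Sidorenko property nor commonness had been decided for general generic systems of even girth and rank at least three.

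\subsection*{New results}
For balanced $f$ we have $T(1+\eps f)=1+\eps^sP(f)+O(\eps^{s+1})$. Here the \emph{leading form} $P(f)$ is the sum of the solution densities of the equations of length $s$, taken up to scaling.

\begin{theorem}\label{main}
Let $L$ be a system of any rank over any finite field $\F$. Suppose that $L$ has girth $s\ge3$ and contains a $2\times(s+1)$ subsystem.
\begin{enumerate}
\item[(a)] $L$ is not locally Sidorenko.
\item[(b)] If $L$ contains a $3\times(s+2)$ subsystem, or if $s$ is odd, then $L$ is not locally common.
\item[(c)] If $L$ is weakly locally Sidorenko, then $s$ is even and $L$ contains an additive $s$-tuple. If $L$ is translation-invariant, then it is weakly locally Sidorenko if and only if $P(g)>0$ for every nonzero balanced $g:\F\to\R$.
\end{enumerate}
\end{theorem}

Parts (a) and (c) contain Altman's theorem and remove its restrictions on the rank and the field. In part (b) the main new case is even $s$. For odd $s$ it extends \cite{AL,DLZ} to all finite fields.

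\begin{corollary}\label{generic}
Let $L$ be a generic $m\times t$ system over a finite field, with $t\ge m+2$. Then $L$ is Sidorenko, or locally Sidorenko, if and only if $m=1$ and its coefficients cancel in pairs. If $m\ge3$, then $L$ is uncommon.
\end{corollary}

This follows from Theorem \ref{main} and \cite{SW,FPZ}, since the local and global notions coincide when $m=1$. The condition $t\ge m+2$ is needed, as $x_1=\dots=x_t$ shows. In Section \ref{weak} we show that for every even $s\geq4$, one cannot replace $s+1$ by $s+2$ in (a), or omit the $3\times(s+2)$ subsystem in (b). For five variables no girth hypothesis is needed.

\begin{corollary}\label{five}
A system that contains a $2\times5$ subsystem and has no equation $x_i=x_j$ is not locally Sidorenko.
\end{corollary}

Next we settle the first case of the weak local classification left open in \cite{Alt}. Put
\[
L_{a,b}=\begin{pmatrix}1&1&-1&-1&0\\ a&-a&b&0&-b\end{pmatrix},
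\]
and let $\langle\cdots\rangle$ denote a generated subgroup of $\F_p^\times$.

\begin{theorem}\label{twofive}
\begin{enumerate}
\item[(a)] $L_{1,3}$ and $L_{2,3}$ are common over $\F_p$ for every prime $p\ge7$.
\item[(b)] Let $L$ be an integer $2\times5$ matrix with all $2\times2$ minors nonzero, and let $p$ be sufficiently large in terms of $L$. Then $L$ is weakly locally Sidorenko over $\F_p$ if and only if, up to rational row operations and permutation of columns, one of the following holds:
\begin{itemize}
\item $L=L_{1,2}$ or $L=L_{1,3}$;
\item $L=L_{2,1}$ and $2\in\langle-1,3\rangle$;
\item $L=L_{2,3}$, and $2\in\langle3,5\rangle$ or $-1\notin\langle3,5\rangle$.
\end{itemize}
\end{enumerate}
\end{theorem}

The systems in (a) are the two left open in \cite[Question 1.11]{DLZ}. The system $L_{1,2}$ is the weakly locally Sidorenko example of \cite{Alt}, taken from \cite{KLM1}. Part (b) uses the classification in \cite{DLZ} to exclude other systems.

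The hypothesis of Theorem \ref{main} is never satisfied over $\F_2$. Frederickson and Yepremyan conjectured that every translation-invariant system over $\F_2$ of girth at least three is Sidorenko (\cite{FY1}, restated in \cite{FY2}). An argument similar to that for Theorem \ref{main}(b) disproves this.

\begin{theorem}\label{binary}
There is a translation-invariant system over $\F_2$ of girth at least four that is not locally common, and hence not Sidorenko.
\end{theorem}

\section{Preliminaries}

For a subspace $W\le\F^S$, let $W^{(n)}$ be the set of tuples $(x_i)_{i\in S}$ of vectors in $\F^n$ such that each of the $n$ coordinate rows lies in $W$. For $f$ on $\F^n$ put
\[
\Lambda_W(f)=\E_{x\in W^{(n)}}\prod_{i\in S}f(x_i).
\]
Thus $T=\Lambda_{C^\perp}$. With $(f\otimes g)(x,y)=f(x)g(y)$, we have $\Lambda_W(f\otimes g)=\Lambda_W(f)\Lambda_W(g)$. A tensor product with a balanced factor is balanced.

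Fix a nontrivial additive character $\chi$ of $\F$, and put $\hat f(h)=\E_xf(x)\chi(-h\cdot x)$. Fourier inversion gives
\begin{equation}\label{dual}
\Lambda_{W^\perp}(f)=\sum_{h\in W^{(n)}}\prod_i\hat f(h_i)=q^{n\dim W}\Lambda_W(\hat f).
\end{equation}
A function $f$ is real and \emph{even}, meaning $f(-x)=f(x)$, if and only if $\hat f$ is.

A space $W\le\F^S$ of dimension $d\ge1$ is \emph{MDS} if $W=\{(y\cdot v_i)_{i\in S}:y\in\F^d\}$, where any $d$ of the vectors $v_i\in\F^d$ are independent. We call the $v_i$ the \emph{columns} of $W$. Equivalently, every nonzero element of $W$ has at least $|S|-d+1$ nonzero entries. Any $d-1$ indices then form the exact zero set of some element of $W$. If $d<|S|$, then $W^\perp$ is also MDS \cite[Chapter 11]{MS}.

For $S\subseteq[t]$, let $C_S\le\F^S$ consist of the elements of $C$ supported in $S$. Put
\[
r(S)=\dim C_S,\qquad V_S=C_S^\perp\le\F^S,\qquad T_S=\Lambda_{V_S}.
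\]
The space $V_S$ is the projection of $C^\perp$ to $S$, and it equals $\F^S$ when $|S|<s$. Hence for balanced $f$,
\begin{equation}\label{expand}
T(1+f)=1+\sum_{|S|\ge s}T_S(f),\qquad P(f)=\sum_{|S|=s}T_S(f).
\end{equation}

If $|S|\ge s$, the Singleton bound gives $\dim V_S=|S|-r(S)\ge s-1$. Call $S$ \emph{tight} if $|S|\ge s$ and $\dim V_S=s-1$. These are the ``good'' sets of \cite{KLM1}. For tight $S$, both $C_S$ and $V_S$ are MDS. The system contains an $r\times(s+r-1)$ subsystem exactly when it has a tight set of size $s+r-1$.

Let $f_0=1_{\{0\}}-q^{-t}$ on $\F^t$. This function is balanced, $\|f_0\|_\infty<1$, and $\hat f_0(h)>0$ for $h\ne0$. For tight $S$, the columns of $C_S$, padded with zeros, form an element of $C_S^{(t)}$ with no zero entry. So \eqref{dual} gives
\begin{equation}\label{fzero}
T_S(f_0)>0\ \text{ for every tight }S,\qquad\text{and hence}\qquad P(f_0)>0.
\end{equation}

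Our main test functions are the following. For $k\ge2$ and $b\in\F^\times$, let $\phi_b(y)=\chi(by_1\cdots y_k)$ on $\F^k$. Define $G_{k,n}$ on $\F^{kn}$ by
\[
G_{k,n}=\sum_{b\in\F^\times}\phi_b^{\otimes n}.
\]
It equals $q-1$ where $\sum_{j=1}^ny_{j,1}\cdots y_{j,k}=0$, and $-1$ elsewhere. In particular it is real and even. The function $\phi_b$ is unimodular. It is not a multiple of a character, since it equals $1$ on the coordinate axes and is not constant. Hence $\|\hat\phi_b\|_\infty<1$, and
\begin{equation}\label{uniform}
\|\hat G_{k,n}\|_\infty\le\sum_{b\ne0}\|\hat\phi_b\|_\infty^n\to0\qquad(n\to\infty).
\end{equation}

Products of vectors in $\F^S$ are taken coordinatewise. Let $w^1,\dots,w^k$ be independent and uniform in $W$. Averaging over $w^k$ first shows that the mean of $\chi(\sum_ib_iw^1_i\cdots w^k_i)$ is the probability that $bw^1\cdots w^{k-1}\in W^\perp$. Therefore
\begin{equation}\label{G}
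\Lambda_W(G_{k,n})=\sum_{b\in(\F^\times)^S}\Pr\big[\,bw^1\cdots w^{k-1}\in W^\perp\big]^n.
\end{equation}
Let $W^{*k}$ be the span of all products of $k$ elements of $W$. The probability in \eqref{G} equals $1$ exactly when $b\perp W^{*k}$. So
\begin{equation}\label{limit}
\lim_{n\to\infty}\Lambda_W(G_{k,n})=\nu_k(W):=\#\{b\in(\F^\times)^S:b\perp W^{*k}\}.
\end{equation}

\section{Proof of Theorem \ref{main}(a)}

The idea of placing polynomial structure in frequency space is Altman's \cite{Alt}. He used a quadratic form, which can also give large contributions from subsystems of higher rank. We use degree $s-1$. At this degree every tight set of rank two contributes, and no tight set of higher rank does.

\begin{lemma}\label{powers}
Under the hypotheses of Theorem \ref{main}, let $k=s-1$ and let $S$ be tight. Then $\nu_k(C_S)>0$ if $r(S)\le2$, and $\nu_k(C_S)=0$ if $r(S)\ge3$.
\end{lemma}

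\begin{proof}
Write $r=r(S)$, so that $|S|=k+r$. A tight set of size $s+1$ gives $s+1$ pairwise independent vectors in $\F^2$, so $q\ge s\ge3$.

If $r=1$, then $C_S^{*k}$ is spanned by one vector with no zero entry. Since $q\ge3$, there are $s$ nonzero field elements with sum zero. Hence $\nu_k(C_S)>0$.

If $r=2$, then $\dim C_S^{*k}\le k+1<|S|$, so there is a nonzero $b\perp C_S^{*k}$. Suppose that $b_j=0$, and choose $i$ with $b_i\ne0$. Some product of $k$ elements of $C_S$ has zero set exactly $S\setminus\{i,j\}$. This product is not orthogonal to $b$, a contradiction. So $b$ has no zero entry.

If $r\ge3$, then $(k-1)(r-2)\ge1$, which says that $|S|-1\le k(r-1)$. Given $i\in S$, cover $S\setminus\{i\}$ by $k$ of its subsets of size $r-1$. Each is the exact zero set of an element of $C_S$. The product of these elements has support $\{i\}$. Thus $C_S^{*k}=\F^S$.
\end{proof}

\begin{proposition}\label{nonsid}
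Under the hypotheses of Theorem \ref{main}, for every $\delta>0$ there is a real, even, balanced $f$ with $\|f\|_\infty\le\delta$ and $T(1+f)<1$.
\end{proposition}

\begin{proof}
Let $k=s-1$, $N=q^{kn}$ and $G=G_{k,n}$. Define $f_n$ on $\F^{kn}$ by $\hat f_n(0)=0$ and $\hat f_n(h)=G(h)/N$ for $h\ne0$. It is real, even and balanced. Since $f_n(x)=\hat G(-x)-(q-1)/N$, \eqref{uniform} gives $\|f_n\|_\infty\to0$.

By \eqref{dual},
\[
T_S(f_n)=N^{-\dim V_S}\,\Lambda_{C_S}(G\cdot1_{h\ne0}).
\]
If $|S|\ge s$ and $S$ is not tight, this is $O(N^{-k-1})$, because $|G|\le q$. If $S$ is tight, each entry of a random element of $C_S^{(kn)}$ is uniformly distributed. Removing the factor $1_{h\ne0}$ then changes the average by $O(1/N)$. So \eqref{limit} gives $T_S(f_n)=N^{-k}(\nu_k(C_S)+o(1))$.

By Lemma \ref{powers} and \eqref{expand}, there are constants $A,B>0$ such that, for each fixed real $\lambda$,
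\[
T(1+\lambda f_n)=1+N^{-k}\big(A\lambda^s+B\lambda^{s+1}+o(1)\big).
\]
The polynomial $A\lambda^s+B\lambda^{s+1}$ has a simple root at $-A/B$, so it is negative for some $\lambda$. Fix that $\lambda$, and take $f=\lambda f_n$ with $n$ large.
\end{proof}

\section{Generic systems take negative values}

Terms of odd size cancel in $T(1+f)+T(1-f)$. To prove uncommonness we must therefore make terms of even size negative. In codimension two, results of this kind are the main step of \cite{AL,DLZ}, where they are proved with random Fourier coefficients. We deduce the general case from Proposition \ref{nonsid}. The argument is related to the tensor-power proof that norming graphs and systems are Sidorenko \cite{Hat,CCLSV}.

\begin{theorem}\label{negative}
Let $W\le\F^t$ be MDS of dimension $d$, where $2\le d\le t-2$. Then $\Lambda_W(g)<0$ for some real even function $g$.
\end{theorem}

\begin{proof}
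By \eqref{dual}, the statements for $W$ and $W^\perp$ are equivalent. So assume that $d\le t/2$.

The system with solution space $W$ is generic, of rank $t-d\ge2$ and girth $d+1\ge3$. Let $f$ be given by Proposition \ref{nonsid} for this system, with $\delta=1$, and put $\lambda=q^{d^2}$. A high tensor power $F$ of $1+f$ is an even function on some $\F^n$ with
\[
\E F=1,\qquad 0\le\Lambda_W(F)\le\lambda^{-t}.
\]
Put $F_1=-\lambda F$ and $F_2=\dots=F_t=1$. The columns $v_1,\dots,v_t\in\F^d$ of $W$ are pairwise independent. So we may define a real even function on $\F^d\times\F^n$ by
\[
g(y,x)=\begin{cases}F_i(x)&\text{if }y=\pm v_i\text{ for some }i,\\0&\text{otherwise.}\end{cases}
\]

The elements of $W^{(d)}$ are the tuples $(Mv_i)_i$, where $M$ ranges over the $\lambda$ matrices of size $d\times d$. Call $M$ \emph{admissible} if there is a map $\sigma=\sigma_M:[t]\to[t]$ with $Mv_i=\pm v_{\sigma(i)}$ for all $i$. Then
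\begin{equation}\label{endo}
\lambda\,\Lambda_W(g)=\sum_{M\text{ admissible}}\ \E_{x\in W^{(n)}}\prod_{i=1}^tF_{\sigma_M(i)}(x_i).
\end{equation}

We claim that $\sigma_M$ is a permutation or is constant. If $M$ is invertible, then $\sigma$ is injective, since the $v_i$ are pairwise independent. Suppose that $M$ is singular, and let $J$ be the image of $\sigma$. The vectors $v_j$, $j\in J$, do not span $\F^d$. So there are fewer than $d$ of them, and they are independent. For $j\in J$, take a linear form $\ell$ that is $1$ on $v_j$ and $0$ on the others. The vector $(\ell(Mv_i))_i$ lies in $W$ and has support $\sigma^{-1}(j)$. Hence
\[
|\sigma^{-1}(j)|\ge t-d+1>t/2.
\]
This forces $|J|=1$, which proves the claim.

Each $x_i$ in \eqref{endo} is uniformly distributed, so a term with $\sigma_M$ a permutation equals $-\lambda$. The identity matrix gives such a term. A term with $\sigma_M$ constant equals $1$ or $(-\lambda)^t\Lambda_W(F)$, so it is at most $1$. There are fewer than $\lambda$ of these terms. Thus \eqref{endo} is negative.
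\end{proof}

The next deduction is the tie-breaking argument of \cite{AL}.

\begin{corollary}\label{sum}
Let $W_1,\dots,W_l$, with $l\ge1$, be MDS spaces, each of dimension and codimension at least two. Then $\sum_j\Lambda_{W_j}(g)<0$ for some real $g$.
\end{corollary}

\begin{proof}
Choose $g_j$ with $\Lambda_{W_j}(g_j)<0$. After tensoring with the constant $1$, we may assume that all the $g_j$ are defined on the same $\F^n$. Regard the $\Lambda_{W_j}$ as polynomials on $\R^{\F^n}$. Choose a strictly positive function $w$ at which distinct polynomials among them take distinct values. These values are positive; say $\Lambda_{W_1}(w)$ is the largest. As $a\to\infty$,
\[
\Lambda_{W_1}(w)^{-a}\sum_j\Lambda_{W_j}(w^{\otimes a}\otimes g_1)
\]
tends to a positive integer multiple of $\Lambda_{W_1}(g_1)<0$.
\end{proof}

\section{Proof of Theorem \ref{main}(b)}

Let $K$ be a finite extension of $\F$. Regarding $L$ as a system over $K$ changes none of the ranks $r(S)$. An $\F$-linear identification $K^n\cong\F^{n[K:\F]}$ preserves solutions, and hence preserves $T$. So it suffices to prove the result over $K$, and we may assume that $q>2(s+2)$.

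\begin{lemma}\label{conic}
Let $W\le\F^S$ be MDS of dimension three, with $|S|\ge6$ and $q>2|S|$. Then there are $a\in(\F^\times)^S$ and a two-dimensional subspace $U\le W$ with $aU\subseteq W^\perp$.
\end{lemma}

\begin{proof}
Let $v_i\in\F^3$ be the columns of $W$, and let $\mathcal Q$ be the six-dimensional space of quadratic forms in three variables. Given five columns, a product of two linear forms vanishes on any chosen four and not on the fifth. So, up to scaling, exactly one nonzero element of $\mathcal Q$ vanishes on all five.

For each $i\in S$, choose five columns other than $v_i$, and let $Q_i\ne0$ vanish on them. The polynomial $\prod_iQ_i$ is nonzero and has degree less than $q$. Hence there is $v_*\in\F^3$ with $Q_i(v_*)\ne0$ for all $i$. Consider the subspace
\[
B=\Big\{a\in\F^S:\ \sum_ja_jQ(v_j)=0\text{ for every }Q\in\mathcal Q\text{ with }Q(v_*)=0\Big\}.
\]
Fix $i$. No nonzero $Q$ vanishes at $v_*$ and at all $v_j$ with $j\ne i$. So evaluation at $v_i$ is a linear combination of the evaluations at those points, and $B$ contains a vector with $a_i=1$. As $q>|S|$, the space $B$ is not a union of $|S|$ proper subspaces. It therefore contains a vector $a$ with no zero entry.

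Let $U$ consist of the vectors $(\ell(v_j))_j$, where $\ell$ is a linear form with $\ell(v_*)=0$. Taking $Q=\ell\ell'$ for an arbitrary linear form $\ell'$ shows that $aU\perp W$.
\end{proof}

Let $\mathcal E$ be the family of tight sets of even size.

\begin{lemma}\label{dominant}
Under the hypotheses of Theorem \ref{main}(b), there is a balanced $f$ with $\|f\|_\infty<1$ such that $\max_{S\in\mathcal E}|T_S(f)|$ is positive and is attained only at sets with $r(S)\ge2$.
\end{lemma}

\begin{proof}
If $s$ is odd, then $\mathcal E$ is nonempty and all its members have $r(S)\ge2$. By \eqref{fzero}, we may take $f=f_0$.

Let $s$ be even, so $s\ge4$, and let $S_0$ be tight of size $s+2$. Apply Lemma \ref{conic} to $C_{S_0}$. Then $aU\subseteq V_{S_0}$, so at least $q^2$ of the $q^{s-1}$ vectors $w\in V_{S_0}$ satisfy $a^{-1}w\in C_{S_0}$. All terms of \eqref{G} are nonnegative, so
\[
T_{S_0}(G_{2,n})\ge q^{(3-s)n}.
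\]
If $S$ is tight of size $s$, then $|C_S|=q$, and \eqref{G} gives
\[
0\le T_S(G_{2,n})\le q^s\,q^{(2-s)n}.
\]
Take $f=q^{-1}f_0\otimes G_{2,n}$ with $n$ large. By \eqref{fzero}, $T_{S_0}(f)>|T_S(f)|$ for every tight $S$ of size $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Fix $\delta>0$. Take $f$ from Lemma \ref{dominant}. Let $\mu$ be the maximum in that lemma, and let $\mathcal M\subseteq\mathcal E$ be the family of sets attaining it. For $S\in\mathcal M$, the space $V_S$ is MDS of dimension $s-1\ge2$ and codimension $r(S)\ge2$. Corollary \ref{sum} gives $g$ with $\sum_{S\in\mathcal M}T_S(g)<0$.

Put $f'=f^{\otimes2j}\otimes g$, which is balanced. As $j\to\infty$ we have $\|f'\|_\infty\to0$ and
\[
\mu^{-2j}\sum_{S\in\mathcal E}T_S(f')\to\sum_{S\in\mathcal M}T_S(g).
\]
Fix $j$ so that $\|f'\|_\infty\le\delta$ and $\Sigma:=\sum_{S\in\mathcal E}T_S(f')<0$.

Finally we suppress the sets that are not tight, by the localisation of \cite[Section 5]{Alt}. Let $f''=f'\otimes1_{\{0\}}$, with the second factor defined on $\F^l$. Then $f''$ is balanced, $\|f''\|_\infty\le\delta$, and $T_S(f'')=q^{-l\dim V_S}T_S(f')$. By \eqref{expand},
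\[
T(1+f'')+T(1-f'')=2+2q^{-l(s-1)}\big(\Sigma+O(q^{-l})\big).
\]
This is less than $2$ for large $l$.
\end{proof}

\section{The weak local property, and sharpness}\label{weak}

Any weakly locally Sidorenko system has $P\ge0$ on balanced functions. Since $P(f_0)>0$ and $P(-f_0)=(-1)^sP(f_0)$, its girth is even.

An equation with nonzero coefficients $a_1,\dots,a_s$ contributes $\sum_h\prod_j\hat f(a_jh)$ to $P(f)$. For balanced $f$, this sum splits over the lines through the origin. Choose a vector $v$ spanning each line, and define a balanced $g_v:\F\to\R$ by $\hat g_v(h)=\hat f(hv)$. Then
\begin{equation}\label{lines}
P(f)=\sum_vP(g_v).
\end{equation}

\begin{lemma}\label{zero}
Suppose that $L$ satisfies the hypotheses of Theorem \ref{main} and is weakly locally Sidorenko. If $g:\F\to\R$ is balanced and $g(0)\ne0$, then $P(g)>0$.
\end{lemma}

\begin{proof}
Suppose that $P(g)=0$. Let $S_0$ be tight of size $s+1$, and let $v_i\in\F^2$, $i\in S_0$, be the columns of $C_{S_0}$. They span distinct lines. For $c\in\R^{S_0}$ and $\lambda\in(\F^\times)^{S_0}$, define a real balanced $f$ on $\F^2$ by
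\[
\hat f(hv_i)=c_i\,\hat g(\lambda_ih)\qquad(h\in\F,\ i\in S_0),
\]
with $\hat f=0$ off these lines. By \eqref{lines}, $P(f)=\sum_ic_i^sP(g)=0$. The next term of \eqref{expand} is $P'(f)=\sum_{|S|=s+1}T_S(f)$, which has odd degree. Applying the weak local property to $f$ and $-f$ gives $P'(f)=0$, for all $c$ and $\lambda$.

Expand $P'(f)$ by \eqref{dual}, as a polynomial in $c$. The coefficient of $\prod_{i\in S_0}c_i$ is a sum of terms $\prod_{i\in S_0}\hat g(\lambda_ih_i)$. There is one term for each $S$ of size $s+1$ and each element of $C_S^{(2)}$ whose entries are, in some order, nonzero multiples $h_iv_i$ of the vectors $v_i$, $i\in S_0$. This index set does not depend on $\lambda$. It is nonempty, because $(v_i)_{i\in S_0}\in C_{S_0}^{(2)}$.

Since $\sum_{h\ne0}\hat g(h)=g(0)$, each term has average $(g(0)/(q-1))^{s+1}\ne0$ over $\lambda$. So the coefficient is nonzero for some $\lambda$, a contradiction.
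\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Let $L$ be weakly locally Sidorenko. We have seen that $s$ is even.

In characteristic two, take $g=\chi$, so that $\hat g=1_{\{1\}}$. Lemma \ref{zero} gives $P(g)>0$. Hence some equation of length $s$ has all its nonzero coefficients equal, and this is an additive $s$-tuple.

In odd characteristic, define $g_\theta$ by $\hat g_\theta(\pm1)=e^{\pm i\theta}$, with $\hat g_\theta=0$ elsewhere. Then $P(g_\theta)=\sum_E2\cos(l_E\theta)$. Here $E$ ranges, up to scaling, over the equations of length $s$ with nonzero coefficients in $\{\pm1\}$, and $l_E$ is the number of plus signs minus the number of minus signs. This function of $\theta$ is nonnegative, and it is positive at $\theta=0$ by Lemma \ref{zero}. Its mean is therefore positive. So some $l_E$ is zero, and that $E$ is an additive $s$-tuple.

If $L$ is also translation-invariant, then translating $g$ does not change $P(g)$. Every nonzero $g$ has a translate that is nonzero at $0$. So Lemma \ref{zero} gives $P(g)>0$ for all nonzero balanced $g$ on $\F$. Conversely, if this holds, then \eqref{lines} gives $P(f)>0$ for every nonzero balanced $f$ on every $\F^n$. Hence $L$ is weakly locally Sidorenko.
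\end{proof}

\begin{proof}[Proof of Corollary \ref{five}]
We have $s\le4$. Odd girth was excluded above, and the case $s=4$ is Theorem \ref{main}(a). If $s=2$, then $P(f)$ is a sum of quadratic forms $\E_xf(x)f(cx)$ with $c\ne0,1$. The permutation $x\mapsto cx$ of $\F^t$ has exactly one fixed point, so each of these forms has trace zero on the balanced functions. Since $P(f_0)>0$, the form $P$ takes a negative value.
\end{proof}

For a generic $2\times t$ system with $t$ odd, and $F=\alpha+f$ with $f$ balanced, expansion gives
\[
T(F)+T(1-F)=\alpha^t+(1-\alpha)^t+P(f).
\]
Together with \eqref{lines}, this gives the criterion of \cite[Section 4]{KLM1} for such systems:
\begin{equation}\label{criterion}
P(g)\ge0\text{ for all balanced }g:\F\to\R\quad\Longrightarrow\quad L\text{ is common}.
\end{equation}

\subsection*{Sharpness}
Let $s\ge4$ be even. If $B$ is a generic $2\times(s/2+1)$ matrix, then $Bx=By$ is a $2\times(s+2)$ system of girth $s$. It is Sidorenko by Cauchy--Schwarz. So $s+1$ cannot be replaced by $s+2$ in Theorem \ref{main}(a).

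Now let $t=s+1$, and suppose that $\zeta\in\F^\times$ has order $t$. The system $\sum_{j=1}^t\zeta^jx_j=\sum_{j=1}^t\zeta^{-j}x_j=0$ is generic, because $t$ is odd. Its equation omitting $x_i$ has coefficients $\zeta^{j-i}-\zeta^{i-j}$, which cancel in pairs. So $P\ge0$, and the system is common by \eqref{criterion}. Thus rank three is needed in Theorem \ref{main}(b) for every even $s$.

\section{Five variables: proof of Theorem \ref{twofive}}

For $u:\F_p^\times\to[0,\infty)$ and $c,d\in\F_p^\times$, write
\[
[c]=\sum_{h\ne0}u(h)u(ch),\qquad\Delta(c)=[1]-[c],\qquad H(c,d)=[1]-[c]-[d]+2[cd].
\]
Note that $[c]=[1/c]$ and $\Delta(c)=\frac12\sum_h(u(h)-u(ch))^2\ge0$. The inequality below is of the type satisfied by the Horn and Hoffman--Pereira copositive matrices \cite{HP}. We include a proof because we need information about equality.

\begin{lemma}\label{horn}
We have $H(c,d)\ge0$. If $H(c,d)=0$ and $u(h)u(ch)>0$, then $u(c^2dh)=0$.
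\end{lemma}

\begin{proof}
Define a permutation $\tau$ of $\Omega=\F_p^\times\times\{0,1\}$ by $\tau(h,0)=(ch,1)$ and $\tau(h,1)=(dh,0)$. The operator
\[
(Aw)(\omega)=\sum_{j=-2}^2(-1)^jw(\tau^j\omega)
\]
on $\R^\Omega$ is symmetric. For $w(h,i)=u(h)$ we have $w\cdot Aw=2H(c,d)$.

Let $w$ be any minimiser of $w\cdot Aw$ on the simplex $w\ge0$, $\sum w=1$, and let $\mu$ be the minimum. By Lagrange multipliers, $Aw=\mu$ on the support of $w$. If the support contains no pair $\omega,\tau\omega$, then the negative terms of $w\cdot Aw$ vanish and $\mu>0$. For any such pair in the support,
\[
2\mu=(Aw)(\omega)+(Aw)(\tau\omega)=w(\tau^{-2}\omega)+w(\tau^3\omega)\ge0.
\]
This proves the inequality. If $H(c,d)=0$ and $u\ne0$, then a multiple of $w(h,i)=u(h)$ is a minimiser, and $\mu=0$. The last display with $\omega=(h,0)$ gives the second claim.
\end{proof}

Let $p\ge7$ and $(a,b)\in\{(1,2),(2,1),(1,3),(2,3)\}$. Then $L_{a,b}$ is generic and translation-invariant. Its five equations of length four are its two rows and
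\[
(0,2a,-a-b,-a,b),\qquad(2a,0,b-a,-a,-b),\qquad(a+b,b-a,0,-b,-b).
\]
Let $g:\F_p\to\R$ be balanced and nonzero. Put $z=\hat g$ and $u=|z|^2$, so that $u$ is even and $[1]>0$. Define
\[
X(h)=z((a+b)h)\overline{z(bh)},\quad Y(h)=z(2ah)\overline{z(ah)},\quad Z(h)=z(bh)\overline{z((b-a)h)}.
\]
The two rows contribute $[1]$ and $[a/b]$ to $P(g)$. The other three equations contribute the real numbers $\sum_hY\overline X$, $\sum_hY\overline Z$ and $\sum_hX\overline Z$. With $R=\sum_h|X+Y+Z|^2$, we obtain
\[
2P(g)=R+2[1]+2[a/b]-[2]-[(a+b)/b]-[(b-a)/b].
\]
In the four cases this reads
\begin{equation}\label{cases}
2P(g)=R+\begin{cases}
[1]+\Delta(3/2)&\text{for }L_{1,2},\\
[2]+\Delta(3)&\text{for }L_{2,1},\\
H(2,3/2)+\Delta(4/3)&\text{for }L_{1,3},\\
H(1/2,3)+\Delta(5/3)&\text{for }L_{2,3}.
\end{cases}
\end{equation}
Every term is nonnegative. By \eqref{criterion}, this proves Theorem \ref{twofive}(a).

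By Theorem \ref{main}(c), each of these systems is weakly locally Sidorenko exactly when $P(g)=0$ is impossible. If $P(g)=0$, then every term of \eqref{cases} vanishes. In particular $X+Y+Z=0$, so
\begin{equation}\label{imply}
u(ah)u(2ah)>0\quad\Longrightarrow\quad u(bh)>0.
\end{equation}

\emph{The system $L_{1,2}$.} Here $2P(g)\ge[1]>0$.

\smallskip
\emph{The system $L_{1,3}$.} Suppose that $P(g)=0$. Then $u(4h)=u(3h)$ for all $h$, so $[3/2]=[2]$. Now $H(2,3/2)=0$ forces $[2]>0$, so there is $h$ with $u(h)u(2h)>0$. By \eqref{imply}, $u(4h)=u(3h)>0$. Applying \eqref{imply} at $2h$ gives $u(6h)>0$. This contradicts Lemma \ref{horn}. So $P(g)>0$ always.

\smallskip
\emph{The system $L_{2,1}$.} Let $\Gamma=\langle-1,3\rangle$. If $P(g)=0$, then $u$ is $\Gamma$-invariant and $[2]=0$, so $2\notin\Gamma$.

Conversely, suppose that $2\notin\Gamma$. The linear map sending $\theta$ to $h\mapsto\theta(3h)-3\theta(h)$ is injective on the odd real functions on $\Gamma$, as one sees by considering $\max|\theta|$. It is therefore surjective. Choose an odd $\theta$ whose image takes only the values $\pm\pi$. Let $z=e^{i\theta}$ on $\Gamma$ and $z=0$ elsewhere. This defines a nonzero real balanced $g$ with $Y=0$, $X+Z=0$ and $[2]=\Delta(3)=0$. So $P(g)=0$.

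\smallskip
\emph{The system $L_{2,3}$.} Let $\Gamma=\langle3,5\rangle$, and suppose that $P(g)=0$. If $u(2h)u(4h)>0$, then \eqref{imply} gives $u(3h)>0$, while Lemma \ref{horn} at $4h$ gives $u(3h)=0$. Hence $[2]=0$ and $Y=0$. Now $0=H(1/2,3)=\Delta(3)+2[3/2]$, and also $\Delta(5/3)=0$. So $u$ is $\Gamma$-invariant, and $2\notin\Gamma$. The identity $X+Z=0$ says that
\[
z(5h)\overline{z(3h)}=-z(3h)\overline{z(h)}.
\]
Multiplying over a coset of $\Gamma$ in the support of $z$ gives $(-1)^{|\Gamma|}=1$. So $|\Gamma|$ is even, and $-1\in\Gamma$.

Conversely, suppose that $2\notin\Gamma$ and $-1\in\Gamma$. Consider the linear map sending $\theta$ to $h\mapsto\theta(5h)-2\theta(3h)+\theta(h)$ on functions on $\Gamma$. Its eigenvalue at a character $\psi$ of $\Gamma$ is $\psi(5)-2\psi(3)+1$. By the triangle inequality, this vanishes only if $\psi(5)=\psi(3)=1$. So the kernel consists of constants, and the map is bijective on odd real functions. Choose an odd $\theta$ whose image takes only the values $\pm\pi$, and let $z=e^{i\theta}1_\Gamma$. Then every term of \eqref{cases} vanishes, so $P(g)=0$.

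\smallskip
It remains to exclude all other systems. We use the following consequence of \cite[Theorem 1.10]{DLZ}: an integer $2\times5$ system with all $2\times2$ minors nonzero is uncommon over $\F_p$ for all large $p$, unless it is equivalent to one of the four systems above or to
\[
L_*=\begin{pmatrix}1&0&-1&2&-2\\0&1&2&-1&-2\end{pmatrix}.
\]
A weakly locally Sidorenko generic $2\times5$ system has $P\ge0$, so it is common by \eqref{criterion}. Thus only $L_*$ is left. Its equations of length four are its rows and
\[
(2,1,0,3,-6),\qquad(1,2,3,0,-6),\qquad(1,-1,-3,3,0).
\]
None of them is an additive quadruple for $p\ge7$, so Theorem \ref{main}(c) excludes $L_*$. This proves Theorem \ref{twofive}(b).\qed

\section{The binary field: proof of Theorem \ref{binary}}

We first find a self-dual space $V=V^\perp\le\F_2^t$ for which $\Lambda_V$ takes a negative value. We do this by a moment argument with random signs; related arguments appear in \cite{AL,DLZ}, and for graphs in \cite{ACHLL}.

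Let $t=2d$ with $d$ large and even, and let $j=d/2$. Every self-dual space contains the all-ones vector $\mathbf1$. A self-orthogonal space $U\ni\mathbf1$ lies in exactly $\prod_{i=1}^{d-\dim U}(2^i+1)$ self-dual spaces \cite[Chapter 19]{MS}; this is the number of Lagrangians in the symplectic space $U^\perp/U$. So if $\dim U=j$ and $V$ is a uniformly random self-dual space, then
\[
\Pr[U\subseteq V]=\prod_{i=d-j+1}^{d-1}(2^i+1)^{-1}\le2^{-(j-1)(d-j)-\binom j2}.
\]
For a perfect matching $\pi$ of $[t]$, let $W_\pi$ be the space of vectors that are constant on each pair. It is self-dual, and it has at most $4\cdot2^{(j-1)(d-j)}$ subspaces of dimension $j$ containing $\mathbf1$. There are at most $t^d$ matchings, and $4t^d2^{-\binom j2}<1$ for large $d$. We may therefore fix a self-dual $V$ with
\[
\dim(V\cap W_\pi)\le d/2-1\qquad\text{for every }\pi.
\]

Let $g:\F_2^n\to\{\pm1\}$ be uniformly random, and put $Z=\sum_{x\in V^{(n)}}\prod_ig(x_i)$. A term has nonzero mean only if its entries are equal in pairs. Hence $\E Z\le t^d2^{n(d/2-1)}$. All terms in the expansion of $\E Z^2$ are nonnegative, and the diagonal terms give $\E Z^2\ge2^{nd}$. A polynomial $Z$ of degree at most $t$ in independent random signs satisfies $(\E Z^2)^{1/2}\le e^t\,\E|Z|$ \cite[Theorem 9.22]{OD}. For large $n$ it follows that $\E|Z|>\E Z$. So $\Lambda_V(g)<0$ for some $g$, which we now fix.

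Write $V$ as a direct sum of indecomposable spaces on disjoint sets of coordinates. Each summand is self-dual, and $\Lambda_V(g)$ is the product of the values for the summands. Replacing $V$ by a summand with negative value, we may assume that $V$ is indecomposable. We again write $t$ for its length. It is not $\{00,11\}$, for which $\Lambda_V(g)=\E g^2$. A vector of weight two in a self-dual space splits off such a summand, so $V$ has no vector of weight two. All weights in $V$ are even. Thus the system with $C=V$ is translation-invariant and has girth at least four, and $T(g)<0$.

Let $\phi(y,y')=(-1)^{yy'}$ on $\F_2^2$. For $S\subseteq[t]$,
\[
T_S(\phi)=\E_{y,y'\in V}(-1)^{\sum_{i\in S}y_iy'_i}=\Pr_{y\in V}[1_S\,y\in V].
\]
This equals $1$ for $S=[t]$. By indecomposability, it is less than $1$ for every nonempty proper $S$. The function $\chi(y)=(-1)^y$ is balanced and has $T(\chi)=1$. So $f_l=g\otimes\chi\otimes\phi^{\otimes l}$ is balanced and takes values $\pm1$. Since $t$ is even, \eqref{expand} gives, for every $\eps>0$,
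\[
\lim_{l\to\infty}T(1\pm\eps f_l)=1+\eps^tT(g)<1.
\]
Hence the system is not locally common.\qed

\begin{thebibliography}{99}
\bibitem{Alt} D. Altman, \emph{Local aspects of the Sidorenko property for linear equations}, arXiv:2210.17493.
\bibitem{AL} D. Altman and A. Liebenau, \emph{On the uncommonness of minimal rank-2 systems of linear equations}, arXiv:2404.18908.
\bibitem{ACHLL} O. Antol\'in Camarena, E. Cs\'oka, T. Hubai, G. Lippner and L. Lov\'asz, \emph{Positive graphs}, European J. Combin. 52 (2016).
\bibitem{CCLSV} S. Cho, D. Conlon, J. Lee, J. Skokan and L. Versteegen, \emph{On norming systems of linear equations}, arXiv:2411.18389.
\bibitem{DLZ} D. Dong, A. Li and Y. Zhao, \emph{Uncommon linear systems of two equations}, arXiv:2404.17005.
\bibitem{FPZ} J. Fox, H. T. Pham and Y. Zhao, \emph{Common and Sidorenko linear equations}, Q. J. Math. 72 (2021); arXiv:1910.06436.
\bibitem{FY1} B. Frederickson and L. Yepremyan, \emph{Vector space Ramsey numbers and weakly Sidorenko affine configurations}, Q. J. Math. (2025).
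\bibitem{FY2} B. Frederickson and L. Yepremyan, \emph{Generic solutions to symmetric linear equations}, arXiv:2610.02177.
\bibitem{Hat} H. Hatami, \emph{Graph norms and Sidorenko's conjecture}, Israel J. Math. 175 (2010).
\bibitem{HP} A. J. Hoffman and F. Pereira, \emph{On copositive matrices with $-1,0,1$ entries}, J. Combin. Theory Ser. A 14 (1973).
\bibitem{KLM1} N. Kam\v cev, A. Liebenau and N. Morrison, \emph{Towards a characterisation of Sidorenko systems}, arXiv:2107.14413.
\bibitem{KLM2} N. Kam\v cev, A. Liebenau and N. Morrison, \emph{On uncommon systems of equations}, arXiv:2106.08986.
\bibitem{MS} F. J. MacWilliams and N. J. A. Sloane, \emph{The Theory of Error-Correcting Codes}, North-Holland, 1977.
\bibitem{OD} R. O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.
\bibitem{SW} A. Saad and J. Wolf, \emph{Ramsey multiplicity of linear patterns in certain finite abelian groups}, Q. J. Math. 68 (2017).
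\bibitem{Ver} L. Versteegen, \emph{Linear configurations containing 4-term arithmetic progressions are uncommon}, J. Combin. Theory Ser. A 200 (2023).
\end{thebibliography}

\end{document}
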